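\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\bfseries\Large Hermitian-Einstein and $L^2$ metrics on Picard bundles:\\[3pt]
Narasimhan's problem in higher genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize {\sc Abstract.}
The Picard bundles of a curve are stable, and a problem of Narasimhan asks for their
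Hermitian-Einstein metrics. In genus one the answer is an $L^2$ metric. We prove that this never
happens in higher genus: for no curve of genus at least two, no degree and no choice of smooth
metrics on the curve and its line bundle is the $L^2$ metric Hermitian-Einstein for a flat metric
on the Jacobian, even locally and up to a conformal factor. We also determine the
Hermitian-Einstein metric to all orders as the degree tends to infinity. It is asymptotic to an
$L^2$ metric built from the canonical area form of the curve and half of its Ricci form. The first
result comes from continuing the Nahm transform to complex values of its parameters, and the
second from a recursion for its curvature and a Poincar\'e inequality.
\end{quote}

\section{Introduction}

The Picard bundles of a compact Riemann surface $C$ of genus $g$ are the vector bundles over its
Jacobian $J$ whose fibres are the spaces of sections of the line bundles of a fixed degree greater
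than $2g-2$. They are among the first examples of Fourier-Mukai transforms. Kempf \cite{K1} and Ein
and Lazarsfeld \cite{EL} proved that they are stable with respect to the theta divisor, so each of
them carries a Hermitian-Einstein metric, unique up to scale \cite{UY}. The problem of describing
this metric is due to Narasimhan (see \cite{K2}, and also \cite[Remark 1.7]{BBN}). There is an
obvious candidate. Once metrics are chosen on the curve and on the line bundles, integration over
$C$ defines an $L^2$ metric on the Picard bundle, whose Chern connection is the Nahm transform of
the connection on $C$.

On an elliptic curve, and in the analogous problem for abelian varieties, the candidate is the right
one when the line bundle has constant curvature. We refer to Kempf \cite{K2}, to \cite{CCT} for
explicit formulas, and to \cite{GHPT} for a proof on elliptic curves by means of the Nahm transform.
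To and Weng \cite{TW} computed the curvature of such $L^2$ metrics for a general K\"ahler manifold
and found curvature conditions under which they are conformally Hermitian-Einstein. For curves of
genus $g\geq2$ the induced metric on the determinant has been studied in connection with the quantum
Hall effect \cite{ASZ,Te,KMMW}. As far as we know, it has not been decided whether some choice of
metrics on such a curve produces the Hermitian-Einstein metric, and no description of the latter has
been given. In this paper we answer the first question in all cases and give a description in large
degree.

The contents are as follows. Section \ref{picard} fixes the notation for Picard bundles and their
$L^2$ metrics. We allow any flat K\"ahler metric on $J$, that of the theta polarization being the
main example.

In Section \ref{fixed} we prove that for $g\geq2$ no $L^2$ metric is Hermitian-Einstein, even up to
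a conformal factor and on a small open set (Theorem \ref{never}). No genericity, positivity or
analyticity is assumed. The Gram determinant of an $L^2$ metric extends to an entire function on the
complexification of $J$, and the Hermitian-Einstein equation would make its zero set a
characteristic hypersurface of the Laplacian. At infinity this function is governed by the zeros of
a holomorphic differential on $C$, and we find a contradiction there. The study of a gauge-theoretic
equation along its complex poles is familiar from the Painlev\'e test \cite{Wa}, and stationary
phase at the zeros of a holomorphic differential is a technique from inverse problems \cite{Bu}.

Section \ref{large} treats Picard bundles of large rank $N$. Write their fibres as
$H^0(C,K\otimes L\otimes P)$, with $P\in J$, and let $\mu$ be the canonical area form of $C$, of
area $2\pi$. We prove that if the metric of $L$ has curvature form
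$$N\mu+\tfrac12\Ric(\mu),$$
then the $L^2$ metric agrees with the Hermitian-Einstein metric up to a factor $1+O(1/N)$, uniformly
on $J$. Corrections depending only on $C$ improve this to any order (Theorem \ref{asymp}). It is
known in general that the curvature of a direct image is asymptotically a Toeplitz operator
\cite{MZ}; see \cite{Fi} for relations with the Hermitian-Einstein equation. We obtain its symbol
directly, by iterating an identity of the kind used by Berndtsson \cite{Be}. To pass from
approximate to exact solutions we follow the strategy of Donaldson \cite{Do}, in which approximation
to all orders is played against an eigenvalue bound that is polynomial in $N$. The main point is to
prove that bound for Picard bundles.

All metrics are assumed to be smooth.

\section{Picard bundles and the Nahm transform}\label{picard}

\subsection{Picard bundles}

Let $C$ be a compact connected Riemann surface of genus $g\geq2$, with canonical bundle $K$, and let
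$\omega=(\omega_1,\dots,\omega_g)$ be a basis of $H^0(C,K)$. We write $a\cdot b=\sum a_jb_j$. For
$a\in\C^g$ let $P_a$ be the trivial Hermitian line bundle with the holomorphic structure
$\dbar+a\cdot\bar\omega$. Its Chern connection is flat.

Let $\Lambda$ be the lattice of those $\gamma\in\C^g$ for which
$$e_\gamma(x)=\exp\int_{x_0}^x(\gamma\cdot\bar\omega-\bar\gamma\cdot\omega)$$
is a single-valued function $C\to U(1)$; here $x_0$ is a base point. It is dual to the period
lattice of $\omega$, and $J=\C^g/\Lambda$ is $\operatorname{Pic}^0(C)$. We give $J$ the metric
$\sum|da_j|^2$. Every flat K\"ahler metric arises in this way from some basis $\omega$. Put
$$\mu=i\sum_j\omega_j\wedge\bar\omega_j .$$
This is an area form, since $K$ has no base points. After rescaling the metric of $J$ we assume that
$\int_C\mu=2\pi$. For the theta polarization the $\omega_j$ are orthogonal and of equal norm, and
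$\mu$ is the canonical (or Bergman) area form. Integrals over $J$ are taken with the Haar measure of
mass one.

Let $L$ be a holomorphic line bundle of degree $d\geq1$. The spaces
$$W_a=H^0(C,K\otimes L\otimes P_a)
=\{\sigma\in\Omega^{1,0}(C,L):\ \dbar\sigma+a\cdot\bar\omega\wedge\sigma=0\}$$
have dimension
$$N=d+g-1\geq2 .$$
They form a holomorphic subbundle of the trivial bundle with fibre $\Omega^{1,0}(C,L)$ over $\C^g$
(see \cite[Chapter 3]{DK}). Since $W_{a+\gamma}=e_\gamma^{-1}W_a$, it descends to a holomorphic
bundle $W$ on $J$, whose sections are the families $\sigma(a)\in W_a$ such that
\begin{equation}\label{period}
\sigma(a+\gamma)=e_\gamma^{-1}\sigma(a),\qquad\gamma\in\Lambda .
\end{equation}
This is the Picard bundle of $K\otimes L$. Up to a translation and a twist by a line bundle, every
Picard bundle is of this form.

\subsection{$L^2$ metrics and mean curvature}

A Hermitian metric $h$ on $L$ defines a scalar product on $\Omega^{1,0}(C,L)$. In a local coordinate
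$z$ and a holomorphic frame we regard $h$ as a positive function and denote sections and their
coefficients by the same letter. Then
$$\langle\sigma,\sigma'\rangle=\int_C\sigma\,\overline{\sigma'}\,h\;i\,dz\wedge d\bar z .$$
Its restriction to the spaces $W_a$ is the $L^2$ metric $H_h$ of $W$. If $\Pi$ is the orthogonal
projection onto $W_a$, the Chern connection is given by $\nabla_j=\Pi\circ\partial/\partial a_j$ and
$\nabla_{\bar j}=\partial/\partial\bar a_j$.

Let $H$ be any Hermitian metric on $W$, with Gram matrix $G_{jk}=H(\sigma_k,\sigma_j)$ in a
holomorphic frame. Its mean curvature is the Hermitian endomorphism
$$R_H=-\sum_j\frac{\partial}{\partial\bar a_j}\Bigl(G^{-1}\frac{\partial G}{\partial a_j}\Bigr).$$

\begin{defin}
The metric $H$ is weakly Hermitian-Einstein on an open set $U\subset J$ if $R_H=\lambda\Id$ on $U$
for some function $\lambda$. It is Hermitian-Einstein if this holds on $J$ with $\lambda$ constant.
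\end{defin}

\begin{remark}\label{choices}
The weak condition is unchanged if we tensor $W$ with a Hermitian line bundle, and in particular if
we change $H$ conformally. For this reason the metrics $H_h$ account for all the usual choices. An
area form on $C$ and a metric on $K\otimes L$ enter the $L^2$ product only through the metric which
they induce on $L$. Two metrics on a Poincar\'e bundle with the same curvature along the curves
$C\times\{a\}$ differ by a function on $J$. Finally, a change of Poincar\'e bundle twists $W$ by a
line bundle.
\end{remark}

\section{$L^2$ metrics in fixed degree}\label{fixed}

\subsection{Characteristic hypersurfaces}

In this section functions $f(a,b)$ on $\C^g\times\C^g$ are holomorphic in $a$ and antiholomorphic in
$b$, and we regard $(a,\bar b)$ as holomorphic coordinates. Put
$$Q(f)=\sum_j\frac{\partial f}{\partial a_j}\,\frac{\partial f}{\partial\bar b_j}.$$

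\begin{defin}
We call $f$ characteristic if $Q(f)$ vanishes at every zero of $f$.
\end{defin}

This property is preserved when $f$ is multiplied by a function without zeros, and under the
substitutions $(a,b)\mapsto(a_0+\epsilon a,b_0+\epsilon b)$ with $\epsilon>0$. By Hurwitz's theorem
it also passes to locally uniform limits. We need the classical fact that characteristic
hypersurfaces are ruled.

\begin{lemma}\label{line}
Let $f$ be characteristic, and let $(a,b)$ be a zero of $f$ at which $df\neq0$. Let $v$ and $\bar w$
be the vectors $(\partial f/\partial\bar b_j)$ and $(\partial f/\partial a_j)$ at that point. Then
$f(a+sv,b+\bar sw)=0$ for every $s\in\C$.
\end{lemma}

\begin{proof}
Near the point we have $Q(f)=rf$ with $r$ holomorphic. The vector field
$$X=\sum_j\Bigl(\frac{\partial f}{\partial\bar b_j}\frac{\partial}{\partial a_j}
+\frac{\partial f}{\partial a_j}\frac{\partial}{\partial\bar b_j}\Bigr)$$
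satisfies $Xf=2rf$, so it is tangent to the zero set. On that set
$X(\partial f/\partial a_j)=\partial Q(f)/\partial a_j=r\,\partial f/\partial a_j$, and likewise for
$\bar b_j$. Hence $X$ has constant direction along its integral curve through $(a,b)$. This curve is
therefore an open piece of the stated line, and the identity theorem finishes the proof.
\end{proof}

Holomorphic bundles on $\C^g$ are trivial, so we may fix a holomorphic frame
$\sigma_1(a),\dots,\sigma_N(a)$ of the spaces $W_a$. The overlap determinant of $h$ is
$$\tau(a,b)=\det G(a,b),\qquad G(a,b)_{jk}=\langle\sigma_k(a),\sigma_j(b)\rangle .$$
Note that $\tau(a,a)>0$.

\begin{prop}\label{char}
If $H_h$ is weakly Hermitian-Einstein on a non-empty open set, then $\tau$ is characteristic.
\end{prop}

\begin{proof}
The matrix
$$\Phi=\sum_j\frac{\partial\tau}{\partial\bar b_j}\adj(G)\frac{\partial G}{\partial a_j}
-\tau\sum_j\frac{\partial}{\partial\bar b_j}\Bigl(\adj(G)\frac{\partial G}{\partial a_j}\Bigr)$$
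is holomorphic in $(a,\bar b)$ and equals $\tau^2R_{H_h}$ on the diagonal $a=b$. It is scalar on an
open piece of the diagonal, which is totally real of maximal dimension, and so it is scalar
everywhere. At a zero of $\tau$ the adjugate $\adj(G)$ has rank at most one, and hence so does
$\Phi$. As $N\geq2$, it follows that $\Phi=0$ there. But the trace of $\Phi$ at a zero of $\tau$ is
$Q(\tau)$.
\end{proof}

\subsection{The rank of a Hermitian metric}

The behaviour of $\tau$ at infinity depends on the real functions
$$\Delta_m=\det\bigl(\partial_z^j\partial_{\bar z}^kh\bigr)_{0\leq j,k<m},\qquad\Delta_0=1 .$$
Under changes of coordinate and frame, $\Delta_m$ transforms like the squared modulus of the
coefficient of a section of $L^{-m}\otimes K^{m(m-1)/2}$. The Desnanot-Jacobi identity gives the
Toda equation
\begin{equation}\label{toda}
\Delta_m\,\partial_z\partial_{\bar z}\Delta_m-\partial_z\Delta_m\,\partial_{\bar z}\Delta_m
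=\Delta_{m+1}\Delta_{m-1}.
\end{equation}
These determinants may vanish identically. This happens for the powers of $K$ with the hyperbolic
metric, where $h$ is a power of $1-|z|^2$.

For $p\in C$ let $r(p)$ be the largest $r\leq N$ such that $\Delta_1(p),\dots,\Delta_r(p)$ are all
non-zero. Thus $r(p)\geq1$. The function $r$ is bounded, integer-valued and lower semicontinuous, so
the open set $\Omega$ on which it is locally constant is dense.

\begin{lemma}\label{rank}
\begin{enumerate}
\item[(i)] If $p\in\Omega$ and $r=r(p)<N$, then $h=\sum_{k=1}^rf_k\bar g_k$ near $p$, with $f_k$ and
$g_k$ holomorphic.
\item[(ii)] Either $r(p)=N$ for some $p\in\Omega$, or $r(p)\geq N/(g-1)$ for every $p\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near $p$ we have $\Delta_r\neq0$ and $\Delta_{r+1}=0$. Hence there are smooth functions $c_j$
such that
$$\partial_z^r\partial_{\bar z}^kh=\sum_{j<r}c_j\,\partial_z^j\partial_{\bar z}^kh,
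\qquad0\leq k\leq r .$$
For $k<r$, apply $\partial_{\bar z}$ to the $k$-th equation and subtract the next one. This gives
$\sum_j(\partial_{\bar z}c_j)\,\partial_z^j\partial_{\bar z}^kh=0$, so the $c_j$ are holomorphic.
The equation with $k=0$ is then a linear differential equation with holomorphic coefficients. Let
$f_1,\dots,f_r$ be a fundamental system of holomorphic solutions. The inverse of their Wronskian
matrix sends $(h,\partial_zh,\dots,\partial_z^{r-1}h)$ to a vector annihilated by $\partial_z$,
whose entries are the $\bar g_k$.

(ii) Suppose that the maximum $m$ of $r$ on $\Omega$ is less than $N$. By (i), $\Delta_{m+1}$
vanishes on $\Omega$, and hence on $C$. By \eqref{toda}, $\log|\Delta_m|$ is harmonic wherever it is
finite, so it is subharmonic in each chart. It is finite somewhere and $C$ is connected, so it is
locally integrable everywhere. In particular $\Delta_m$ vanishes on no open set, and (i) shows that
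$r=m$ throughout $\Omega$. The currents $i\partial\dbar\log|\Delta_m|$ patch together to a positive
measure of mass
$$2\pi\deg\bigl(L^{-m}\otimes K^{m(m-1)/2}\bigr)=2\pi m\bigl(m(g-1)-N\bigr).$$
Therefore $m(g-1)\geq N$.
\end{proof}

\begin{defin}
A unit vector $\beta\in\C^g$ is admissible if the set $Z$ of zeros of $\bar\beta\cdot\omega$
consists of $2g-2$ distinct points of $\Omega$ and $\sum_{p\in Z}r(p)\geq N$.
\end{defin}

The admissible vectors form a non-empty open subset of the sphere. Indeed, since $K$ has no base
points, a general differential has simple zeros, and each simple zero is locally a non-constant
holomorphic function of the differential. So the differentials with simple zeros, all lying in
$\Omega$, form a dense open set. In the second case of Lemma \ref{rank}(ii) they all satisfy the
inequality. In the first case it is enough to ask that one zero lie in the non-empty open set where
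$r=N$.

\subsection{The overlap determinant at infinity}

Fix an admissible $\beta$. For an effective divisor $D=\sum_{p\in Z}m_p\,p$ of degree $N$ put
$$\vartheta_D(a)=\det\bigl(\partial_z^m\sigma_k(a)(p)\bigr),$$
where the rows are indexed by the pairs $(p,m)$ with $0\leq m<m_p$. A different choice of local
coordinates and frames multiplies $\vartheta_D$ by a non-zero constant. If $u$ is the local
primitive of $\omega$ vanishing at $p$, then
\begin{equation}\label{local}
\sigma_k(a)=s_k(a)\,e^{-a\cdot\bar u}
\end{equation}
with $s_k(a)$ holomorphic in $z$, and $\partial_z^m\sigma_k(a)(p)=\partial_z^ms_k(a)(p)$. So
$\vartheta_D$ is the determinant of the restriction of sections to $D$. The bundle
$K\otimes L\otimes P_a(-D)$ has degree $g-1$. Hence $\vartheta_D$ vanishes, to first order, exactly
on the inverse image $\Theta_D\subset\C^g$ of a translate of the theta divisor $\Theta$. Recall that
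$\Theta$ is irreducible, that no non-zero translation preserves it, and that its Gauss map is
dominant (see \cite{ACGH} for these facts).

Let $\mathcal D$ be the set of those $D$ which minimize $\sum m_p^2$ subject to $0\leq m_p\leq r(p)$
and $\sum m_p=N$, and let $e$ be the minimum. For $t\in(\C^*)^Z$ write $t^D=\prod t_p^{m_p}$. For
$\gamma\in\Lambda$ put
$$\tau_\gamma(a,b)=\det\langle\sigma_k(a),e_\gamma^{-1}\sigma_j(b)\rangle .$$
The sections $e_\gamma^{-1}\sigma_j(b)$ form a frame of $W_{b+\gamma}$. Thus $\tau_\gamma(a,b)$ is
the product of $\tau(a,b+\gamma)$ and a function without zeros.

\begin{prop}\label{limit}
Let $\gamma_n\in\Lambda$ satisfy $|\gamma_n|\to\infty$ and $\gamma_n/|\gamma_n|\to\beta$. Along a
subsequence,
$$|\gamma_n|^e\,\tau_{\gamma_n}(a,b)\longrightarrow
\sum_{D\in\mathcal D}c_D\,\vartheta_D(a)\,\overline{\vartheta_D(b)}$$
locally uniformly, where the $c_D$ are non-zero constants.
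\end{prop}

\begin{proof}
Write $\gamma=\lambda\beta'$, with $\lambda=|\gamma|$ and $\beta'$ close to $\beta$. The entries of
the determinant are the oscillatory integrals
$$\int_Ce_\gamma\,\sigma_k(a)\,\overline{\sigma_j(b)}\,h\;i\,dz\wedge d\bar z .$$
The critical points of the phase are the zeros $p'$ of $\bar\beta'\cdot\omega$. There is one near
each $p\in Z$, and $r(p')=r(p)$. Choose a coordinate centred at $p'$, depending continuously on
$\beta'$, in which $\bar\beta'\cdot\omega=z\,dz$. Then
$e_\gamma=e_\gamma(p')\,e^{\lambda(\bar z^2-z^2)/2}$. For smooth $f$ of small support the stationary
phase formula \cite[\S7.7]{Ho} reads
$$\int f\,e^{\lambda(\bar z^2-z^2)/2}\,i\,dz\wedge d\bar z\ \sim\
\frac{2\pi}\lambda\,(E\,E'f)(0),\qquad
E=e^{\partial_z^2/2\lambda},\quad E'=e^{-\partial_{\bar z}^2/2\lambda},$$
and the rest of $C$ contributes $O(\lambda^{-\infty})$. Here $E$ and $E'$ are formal power series in
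$1/\lambda$. The expansions are uniform for $\beta'$ near $\beta$ and $(a,b)$ in a compact set.

By \eqref{local} we have $\sigma_k(a)\overline{\sigma_j(b)}=\varphi_k\bar\psi_j$, where
$\varphi_k=s_k(a)e^{-\bar b\cdot u}$ and $\psi_j=s_j(b)e^{-\bar a\cdot u}$ are holomorphic in $z$.
The Leibniz rule gives
$E(f_1f_2)=\sum_m(m!\,\lambda^m)^{-1}(E\partial_z^mf_1)(E\partial_z^mf_2)$, and the same for $E'$
with $-\lambda$ in place of $\lambda$. So the contribution of $p'$ is the formal series
$$\frac{2\pi}\lambda\,e_\gamma(p')\sum_{m,n\geq0}\lambda^{-m-n}\,
(E\partial_z^m\varphi_k)(0)\;M_{mn}\;(E'\partial_{\bar z}^n\bar\psi_j)(0),$$
where
$$M_{mn}=\frac{(-1)^n}{m!\,n!}\,(E\,E'\partial_z^m\partial_{\bar z}^nh)(0).$$
If $r(p)<N$, Lemma \ref{rank}(i) shows that the matrix $M$, with entries in $\C[[1/\lambda]]$, has
rank at most $r(p)$.

Now sum over the critical points and expand the determinant by the Cauchy-Binet formula. A non-zero
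term corresponds to the choice, for each $p$, of two sets $I_p,I_p'$ of non-negative integers with
the same cardinality $m_p\leq r(p)$, where $\sum m_p=N$. Such a term is $O(\lambda^{-\nu})$, with
$$\nu=N+\sum_p\Bigl(\sum_{m\in I_p}m+\sum_{n\in I'_p}n\Bigr)
\geq N+\sum_pm_p(m_p-1)=\sum_pm_p^2\geq e .$$
Equality holds throughout precisely when $I_p=I'_p=\{0,\dots,m_p-1\}$ and $D=\sum m_p\,p$ belongs to
$\mathcal D$.

Consider the leading coefficient of such a term. The minors of the matrices $M$ contribute non-zero
constants times $\Delta_{m_p}(p')$. The factors $e^{-\bar b\cdot u}$ and $e^{-\bar a\cdot u}$ act on
jets by unipotent matrices, so they do not affect the other two minors, which tend to
$\vartheta_D(a)$ and $\overline{\vartheta_D(b)}$ as $\beta'\to\beta$. Finally
$\Delta_{m_p}(p)\neq0$, and the numbers $e_{\gamma_n}(p')\in U(1)$ converge along a subsequence.
\end{proof}

\subsection{Failure of the Hermitian-Einstein condition}

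By a line in $\C^g$ we mean a complex affine line.

\begin{lemma}\label{general}
Almost every admissible $\beta$ has the following properties, for every $D$ as above.
\begin{enumerate}
\item[(i)] For distinct $p,q\in Z$ the class of $p-q$ has infinite order in $J$.
\item[(ii)] $\Theta_D$ contains no line with direction $\beta$.
\item[(iii)] There is a point $a_0\in\Theta_D$ at which $(\partial\vartheta_D/\partial a_j)$ is a
non-zero multiple of $\bar\beta$, and which lies on no line contained in $\Theta_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero class is of the form $p-q$ in only finitely many ways. Otherwise translation by it would
preserve the Abel-Jacobi curve, and hence $\Theta$. So $p-q$ has finite order for only countably
many pairs $p\neq q$, and (i) holds outside countably many hyperplanes.

Conditions (ii) and (iii) are unaffected by translating $\Theta$. The Zariski closure in $J$ of the
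image of a line is a translate of a non-zero abelian subvariety $A$, and there are countably many
such $A$. If (ii) fails, then $\beta$ is tangent to some $A\neq J$. As for (iii), the set of points
$x$ with $x+A\subset\Theta$ is a proper closed subvariety of $\Theta$, so its image under the Gauss
map has measure zero in $\mathbb P^{g-1}$. The claim follows because the Gauss map is dominant.
\end{proof}

\begin{thm}\label{never}
Let $C$ be a compact Riemann surface of genus $g\geq2$, let $(L,h)$ be any Hermitian holomorphic line
bundle of positive degree on $C$, and give $J$ any flat K\"ahler metric. Then the $L^2$ metric $H_h$
on the Picard bundle of $K\otimes L$ is not weakly Hermitian-Einstein on any non-empty open subset
of $J$.
\end{thm}

\begin{proof}
Suppose that it is. By Proposition \ref{char} all the functions $\tau_\gamma$ are characteristic.
Take $\beta$ as in Lemma \ref{general} and a sequence $\gamma_n$ along which the limit of
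Proposition \ref{limit} exists. We distinguish two cases.

\medskip\noindent{\it Case 1: $\mathcal D$ has a single element $D$.}
Write $\vartheta=\vartheta_D$, so that the limit is a non-zero multiple of
$\vartheta(a)\overline{\vartheta(b)}$. Take $a_0$ as in (iii) and $b_0\notin\Theta_D$. By Hurwitz's
theorem $\tau_{\gamma_n}$ has zeros $(a_n,b_n)\to(a_0,b_0)$, and its zero set is smooth there for
large $n$.

Suppose that all the derivatives $\partial\tau_{\gamma_n}/\partial\bar b_j$ vanished on the zero set
near $(a_n,b_n)$. That set would then contain $(a_n,b)$ for all $b$ near $b_n$. Thus
$\tau(a_n,\cdot)$ would vanish identically, contrary to $\tau(a_n,a_n)>0$. After moving $(a_n,b_n)$
slightly we may therefore assume that one of these derivatives is non-zero at $(a_n,b_n)$.

At $(a_0,b_0)$ the gradient of the limit function is a non-zero multiple of $\bar\beta$ in the
variable $a$, and is zero in the variable $\bar b$. Hence Lemma \ref{line}, with $s$ rescaled, gives
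\begin{equation}\label{ray}
\tau(a_n+\epsilon_nsv_n,\ \gamma_n+b_n+\bar sw_n)=0\qquad\text{for all }s\in\C,
\end{equation}
where $w_n\to\beta$, $|v_n|=1$ and $0<\epsilon_n\to0$. We may assume that $v_n\to v$.

Fix a real number $x>0$ and write
$$\gamma_n+b_n+(x/\epsilon_n)w_n=\gamma'_n+b'_n,$$
with $\gamma'_n\in\Lambda$ and $b'_n$ bounded. Both $\gamma_n$ and $(x/\epsilon_n)w_n$ are positive
multiples of vectors tending to $\beta$. So $|\gamma'_n|\to\infty$ and
$\gamma'_n/|\gamma'_n|\to\beta$, and Proposition \ref{limit} applies to $\gamma'_n$. Put
$s=x/\epsilon_n+s'$ in \eqref{ray} and pass to the limit along a subsequence on which $b'_n\to b'$.
We obtain
$$\vartheta(a_0+xv)\,\overline{\vartheta(b'+\bar s'\beta)}=0\qquad\text{for all }s'\in\C .$$
By (ii) the second factor is not identically zero. Thus $\vartheta(a_0+xv)=0$ for every $x>0$, and
$\Theta_D$ contains the line $a_0+\C v$. This contradicts (iii).

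\medskip\noindent{\it Case 2: $\mathcal D$ has several elements.}
Since $m^2=1+3+\dots+(2m-1)$, minimizing $\sum m_p^2$ amounts to choosing the $N$ cheapest pairs
$(p,j)$ with $1\leq j\leq r(p)$, where $(p,j)$ costs $2j-1$. Hence there are a divisor $D_0$, a
subset $Z'\subset Z$ and an integer $0<k<\#Z'$ such that
$$\mathcal D=\{D_0+S:\ S\subset Z',\ \#S=k\}.$$

Regard $e_\gamma$ as the element $(e_\gamma(p))_{p\in Z}$ of $U(1)^Z$, and let $\T$ be the closure
of the group of these elements. Write its Lie algebra as $i\mathfrak t$, with
$\mathfrak t\subset\R^Z$, and let $\T_\C=\T\exp\mathfrak t\subset(\C^*)^Z$ be its complexification.
With the constants $c_D$ of Proposition \ref{limit}, put
$$T_t(a,b)=\sum_{D\in\mathcal D}c_D\,t^D\,\vartheta_D(a)\,\overline{\vartheta_D(b)},
\qquad t\in\T_\C .$$
Comparing the frames $\sigma_j(a+\gamma)$ and $e_\gamma^{-1}\sigma_j(a)$ we find
$\vartheta_D(a+\gamma)=\chi_\gamma(a)\,e_\gamma^{-D}\,\vartheta_D(a)$, where $\chi_\gamma$ has no
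zeros and is independent of $D$. Therefore
\begin{equation}\label{quasi}
T_t(a+\gamma,b+\gamma')=\chi_\gamma(a)\,\overline{\chi_{\gamma'}(b)}\;T_{te_{\gamma'-\gamma}}(a,b).
\end{equation}
The function $T_1$ is characteristic, being a limit of characteristic functions. By \eqref{quasi}
and another passage to the limit,
\begin{equation}\label{real}
T_t\text{ is characteristic for every }t\in\T .
\end{equation}

We show next that this fails for some $t\in\T_\C$. By (i) and Abel's theorem, the character
$t_p/t_q$ of $\T$ has infinite order for $p\neq q$. So there is $x\in\mathfrak t$ with distinct
coordinates. Number the points $p_1,p_2,\dots$ of $Z'$ in decreasing order of $x_p$, and put
$$D_1=D_0+p_1+\dots+p_k,\qquad D_2=D_1-p_k+p_{k+1}.$$
Take $t=\exp(\rho x)$ with $\rho\to+\infty$, and let $\epsilon^2=t^{D_2-D_1}$, which tends to zero.
For every other $D\in\mathcal D$ we have $t^{D-D_1}=o(\epsilon^2)$. The divisors $\Theta_{D_1}$ and
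$\Theta_{D_2}$ are different, so there is a smooth point $a_0$ of the first which is not on the
second. With $\eta=d\vartheta_{D_1}(a_0)\neq0$ we get
$$\frac{T_t(a_0+\epsilon a,\,a_0+\epsilon b)}{c_{D_1}t^{D_1}\epsilon^2}\longrightarrow
f(a,b)=\eta(a)\,\overline{\eta(b)}+c,\qquad c\neq0 .$$
On the zero set of $f$ we have $Q(f)=-c\,|\eta|^2\neq0$. Hence $T_t$ is not characteristic for large
$\rho$.

It also follows that no $T_t$ vanishes identically. If one did, then by \eqref{quasi} so would all
those indexed by the coset $t\T$, and hence all those indexed by $\T_\C$.

Let $X$ be the union of the irreducible components of the hypersurface
$\{(a,b,t):T_t(a,b)=0\}$ on which $Q(T_t)$ does not vanish identically. It is closed, and we have
just seen that it is not empty. Consider the map
$$X\longrightarrow\mathfrak t,\qquad(a,b,t)\longmapsto\log|t| .$$
Since no $T_t$ is zero, the Weierstrass preparation theorem presents $X$, near each of its points
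and after a linear change of the coordinates $(a,\bar b)$, as a finite branched covering of an open
subset of $\C^{2g-1}\times\T_\C$. So the image of our map is open. It is also closed, because by
\eqref{quasi} any point of $X$ can be replaced by one with the same $|t|$ and with $(a,b)$ in a
fixed compact set. Thus the map is onto, and $X$ has a point with $t\in\T$.

Near that point, the product of $Q(T_t)$ over the sheets of the covering is a holomorphic function
on a connected open subset of $\C^{2g-1}\times\T_\C$, and it is not identically zero. As $\T$ is
totally real of maximal dimension in $\T_\C$, this function is non-zero at some point with $t\in\T$.
This contradicts \eqref{real}.
\end{proof}

\section{Hermitian-Einstein metrics in large degree}\label{large}

\subsection{A recursion for the mean curvature}

In local formulas we identify a $2$-form with its coefficient with respect to $i\,dz\wedge d\bar z$,
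and we omit this form from integrals. The curvature form of a line bundle with metric $h$ is
$B=-\partial_z\partial_{\bar z}\log h$; its integral is $2\pi$ times the degree. The Ricci form of
an area form $A$ is $\Ric(A)=-\partial_z\partial_{\bar z}\log A$.

Let $(M,h)$ be a Hermitian holomorphic line bundle with curvature form $B$, and let $A$ be a real
$2$-form. For a $2$-form $f$ with values in $M$ put
$$q_{M,A}(f)=\sup_{\psi\in\Omega^0(M)}
\int_C\bigl(2\operatorname{Re}(f\bar\psi)-|\nabla_z\psi|^2-A|\psi|^2\bigr)h\ \geq0 .$$

\begin{lemma}\label{step}
Suppose that $A'=A+B$ is positive. Give $M'=M\otimes K^{-1}$ the metric $hA'$, whose curvature form
is $B+\Ric(A')$, and let $f'=\partial_{\bar z}(f/A')$, a $2$-form with values in $M'$. Then
$$q_{M,A}(f)+q_{M',A'}(f')=\int_C|f|^2h/A' .$$
\end{lemma}

\begin{proof}
Integration by parts gives $\int|\nabla_z\psi|^2h=\int(|\partial_{\bar z}\psi|^2+B|\psi|^2)h$. Put
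$\varphi=f/A'$ and $\chi=\varphi-\psi$, and take norms and adjoints with respect to the area form
$A'$. Completing the square, we get
$$q_{M,A}(f)=\|\varphi\|^2-\inf_\chi\bigl(\|\dbar\varphi-\dbar\chi\|^2+\|\chi\|^2\bigr).$$
The infimum equals
$$\langle(1+\dbar\dbar^*)^{-1}\dbar\varphi,\dbar\varphi\rangle
=\sup_{\alpha\in\Omega^{0,1}(M)}\bigl(2\operatorname{Re}\langle\dbar\varphi,\alpha\rangle
-\|\dbar^*\alpha\|^2-\|\alpha\|^2\bigr).$$
Write $\alpha=A'\psi'd\bar z$ with $\psi'\in\Omega^0(M')$. Then
$\dbar^*\alpha=-(hA')^{-1}\partial_z(hA'\psi')=-\nabla_z\psi'$, and the supremum becomes
$q_{M',A'}(f')$.
\end{proof}

We return to $(L,h)$, with curvature form $B$. Starting from $A_0=0$, $B_0=B$ and
$\varphi_{j,0}=\bar\omega_j$, define
$$A_{n+1}=A_n+B_n,\qquad B_{n+1}=B_n+\Ric(A_{n+1}),\qquad
\varphi_{j,n+1}=\partial_{\bar z}(\varphi_{j,n}/A_{n+1}),$$
for as long as $A_{n+1}>0$, and put
$$\rho_n=\frac{A_1\cdots A_n}{A_{n+1}}\sum_j|\varphi_{j,n}|^2 .$$
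The $\rho_n$ are functions on $C$ which depend only on $B$ and $\omega$, and $\rho_0=\mu/B$. We write
$|\sigma(x)|$ for the pointwise norm on $K\otimes L$ defined by $h$ and $\mu$, so that
$\|\sigma\|^2=\int_C|\sigma(x)|^2\mu$.

\begin{prop}\label{symbol}
Suppose that $A_1,\dots,A_{l+1}$ are positive. Then for every $a$ and every $\sigma\in W_a$,
$$\Bigl|\langle R_{H_h}\sigma,\sigma\rangle
+\int_C\sum_{n<l}(-1)^n\rho_n\,|\sigma(x)|^2\mu\Bigr|\leq\int_C\rho_l\,|\sigma(x)|^2\mu .$$
\end{prop}

\begin{proof}
Extend $\sigma$ to a local holomorphic section and let $v_j=\partial\sigma/\partial a_j$. Since $W$
is locally a holomorphic subbundle of a trivial bundle,
$$\langle R_{H_h}\sigma,\sigma\rangle=-\sum_j\|(1-\Pi)v_j\|^2 .$$
Differentiating the equation of $W_a$ gives $\partial_{\bar z}v_j=-\bar\omega_j\sigma$, where
coefficients are now taken in a holomorphic frame of $M=L\otimes P_a$. The curvature form of $M$ is
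$B$. The orthogonal complement of $W_a$ is the image of $\nabla^{1,0}$, and
$\int\bar\omega_j\sigma\bar\psi h=\langle v_j,\nabla^{1,0}\psi\rangle$. Therefore
$\|(1-\Pi)v_j\|^2=q_{M,0}(\bar\omega_j\sigma)$.

Give $M_n=M\otimes K^{-n}$ the metric obtained from $n$ applications of Lemma \ref{step}, and put
$q_n=\sum_jq_{M_n,A_n}(\varphi_{j,n}\sigma)$. Since $\sigma$ is holomorphic, the Lemma gives
$$q_n+q_{n+1}=\int_C\rho_n\,|\sigma(x)|^2\mu,\qquad0\leq n\leq l .$$
The left-hand side of the stated inequality is thus $q_l$, and $q_{l+1}\geq0$.
\end{proof}

\begin{remark}
On an elliptic curve with $B$ constant, $\varphi_{1,1}=0$ and the recursion stops after one step. It
is then the commutator computation by which it is shown in \cite[Section 2.2]{GHPT} that the Nahm
transform preserves constant central curvature.
\end{remark}

\subsection{Approximate solutions}

From now on $N$ is large. The constants implied by $O(\cdot)$ and $\lesssim$ depend only on $C$,
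$\omega$ and the order $l$ of approximation. In particular they do not depend on $L$ or $a$.

The form $N\mu+\frac12\Ric(\mu)$ has integral $2\pi(N+1-g)=2\pi d$. So it is the curvature form of a
metric $h_0$ on $L$, unique up to scale. Given real functions $\psi_1,\psi_2,\dots$ on $C$, put
\begin{equation}\label{hl}
h_l=h_0\exp\Bigl(-\sum_{k=1}^lN^{-k}\psi_k\Bigr).
\end{equation}
Let $\lambda=N^{-1}\int_J\tr R_H$, which is independent of the metric $H$ on $W$.

\begin{prop}\label{approx}
There are smooth functions $\psi_k$, depending only on $C$ and $\omega$, such that for every
$l\geq0$ we have $R_{H_{h_l}}=\lambda\Id+O(N^{-l-3})$ in operator norm, uniformly on $J$.
\end{prop}

\begin{proof}
Put $\epsilon=1/N$. The curvature form $B$ of $h_l$ satisfies
$$\epsilon B=\mu+\frac\epsilon2\Ric(\mu)+\sum_{k=1}^l\epsilon^{k+1}\partial_z\partial_{\bar z}\psi_k .$$
By induction, $\epsilon A_n$ is smooth in $(x,\epsilon)$ near $\epsilon=0$, where it equals $n\mu$.
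Hence $\varphi_{j,n}$ and $N\rho_n$ are $\epsilon^n$ times smooth functions of $(x,\epsilon)$. Using
$\mu=\sum|\omega_j|^2$ we find
\begin{align*}
N\rho_0&=1-\epsilon\,\frac{\Ric(\mu)}{2\mu}+O(\epsilon^2),\\
N\rho_1&=\frac\epsilon2\sum_j\Bigl|\partial_z\frac{\omega_j}\mu\Bigr|^2+O(\epsilon^2)
=-\epsilon\,\frac{\Ric(\mu)}{2\mu}+O(\epsilon^2).
\end{align*}
So the Taylor series of $F=N\sum_{n\leq l+1}(-1)^n\rho_n$ has constant term $1$ and no linear term.
For $1\leq k\leq l$, its coefficient of $\epsilon^{k+1}$ is the sum of
$-\partial_z\partial_{\bar z}\psi_k/\mu$ and a function which is determined by
$\psi_1,\dots,\psi_{k-1}$ and does not depend on $l$. We take $\psi_k$ to be the function of mean
zero which makes this coefficient constant on $C$.

Then $F$ is constant up to $O(\epsilon^{l+2})$, and $N\rho_{l+2}=O(\epsilon^{l+2})$. By Proposition
\ref{symbol}, $R_{H_{h_l}}$ is a constant multiple of the identity up to $O(N^{-l-3})$. Integrating
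the trace over $J$ shows that the constant may be taken to be $\lambda$.
\end{proof}

\subsection{A Poincar\'e inequality for endomorphisms}

In this subsection $h$ is any metric whose curvature form satisfies
\begin{equation}\label{pinch}
\tfrac12N\mu\leq B\leq2N\mu ,
\end{equation}
and $W$ carries the metric $H_h$. Distances on $C$ are measured with $\mu$. For $x\in C$ identify
$(K\otimes L)_x$ isometrically with $\C$, and define $\kappa_x(a)\in W_a$ by
$\langle\sigma,\kappa_x(a)\rangle=\sigma(x)$ for $\sigma\in W_a$. For any endomorphism $T$ of $W_a$
we have
\begin{equation}\label{resolve}
\int_C|\langle\sigma,\kappa_x\rangle|^2\mu=\|\sigma\|^2,\qquad\int_C\|T\kappa_x\|^2\mu=|T|^2,
\end{equation}
where $|T|$ is the Hilbert-Schmidt norm. We use the standard estimates for the Bergman kernel (cf.\
\cite{Ti}): there is $\delta>0$, depending only on $\mu$, such that
\begin{equation}\label{bergman}
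\|\kappa_x\|^2\lesssim N,\qquad\text{and}\qquad
|\langle\kappa_x,\kappa_y\rangle|\gtrsim N\quad\text{if }\dist(x,y)\leq\delta N^{-1/2}.
\end{equation}

Let us recall why these need only \eqref{pinch}. On a disc of radius $cN^{-1/2}$ about $x$, with $c$
fixed, $K\otimes L\otimes P_a$ has a holomorphic frame whose norm is bounded above and below. The
mean value inequality then gives the first estimate. If $c$ is large enough there is a weight
$\phi\leq0$, supported in the disc, with a pole $\log|z|^2$ at $x$ and with
$i\partial\dbar\phi\geq-N\mu/4$. Cutting off the frame and correcting it by H\"ormander's estimate
with this weight, we get $\sigma\in W_a$ with $|\sigma(x)|=1$ and $\|\sigma\|^2\lesssim1/N$. Hence
$\kappa_x(x)\gtrsim N$. As $|\kappa_x(y)|\lesssim N$ everywhere, the Cauchy estimates give the second
bound.

We write $\nabla'=(\nabla_1,\dots,\nabla_g)$. When $x$ is the base point $x_0$, the family $\kappa_x$
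satisfies \eqref{period}, so it is a smooth section of $W$. Since evaluation at $x$ is holomorphic in
$a$, we have $\nabla'\kappa_x=0$.

\begin{lemma}\label{division}
Take $x$ as base point. Then for every smooth section $\sigma$ of $W$, and uniformly in $x$,
$$\min_{c\in\C}\int_J\|\sigma-c\,\kappa_x\|^2\lesssim N\int_J\|\nabla'\sigma\|^2 .$$
\end{lemma}

\begin{proof}
Let $\widetilde C\subset\C^g$ be the inverse image of the Abel-Jacobi curve with base point $x$. It
is the maximal abelian covering of $C$, and the inclusion $u\colon\widetilde C\to\C^g$ is a primitive
of $\omega$ which vanishes at a single point $\tilde x$ over $x$. Because the Abel-Jacobi map is an
embedding, $|u(y)|\gtrsim\min(1,\dist(\tilde x,y))$. Near $\tilde x$ we have $u=zv$, with $v$
holomorphic, $|v|\gtrsim1$ and $|dv|\lesssim1$. Hence $[u]$ extends to a holomorphic map
$\widetilde C\to\mathbb P^{g-1}$ whose derivative is bounded independently of $x$.

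For a family $\sigma(a)$ of sections of $K\otimes L$ satisfying \eqref{period}, consider the Bloch
transform
$$S\sigma=\int_Je^{a\cdot\bar u-\bar a\cdot u}\,\sigma(a),$$
a section of $K\otimes L$ on $\widetilde C$. Its values on a fibre of $\widetilde C\to C$ are the
Fourier coefficients of a function on $J$. Thus $S$ is a unitary isomorphism of $L^2$ spaces, and it
takes smooth families to rapidly decreasing sections. It transforms $\dbar+a\cdot\bar\omega$ into
$\dbar$, so it identifies $L^2(J,W)$ with the space $\mathcal A$ of square-integrable holomorphic
sections on $\widetilde C$. Integration by parts gives
$S(\partial\sigma/\partial a_j)=-\bar u_jS\sigma$. For sections of $W$ we also have
$\langle S\sigma,S\kappa_x\rangle=S\sigma(\tilde x)$, so the orthogonal complement of $S\kappa_x$ in
$\mathcal A$ consists of the sections vanishing at $\tilde x$.

We claim that any such section $F$ can be written as
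\begin{equation}\label{skoda}
F=\sum_ju_jF_j,\qquad F_j\in\mathcal A,\qquad\sum_j\|F_j\|^2\lesssim N\|F\|^2 .
\end{equation}
This is a division problem of Skoda type \cite{Sk}. The vector $F^0=\bar uF/|u|^2$ is smooth and
satisfies $u\cdot F^0=F$. We have $\|F^0\|^2\lesssim N\|F\|^2$. Indeed, $|u|^{-2}\lesssim N$ outside
the disc of radius $N^{-1/2}$ about $\tilde x$. On that disc we use a frame of norm comparable to
one, in which $\int|F/z|^2\lesssim N\int|F|^2$.

Let $\mathcal N\subset\widetilde C\times\C^g$ be the holomorphic subbundle of corank one defined by
$u\cdot\xi=0$, extended across $\tilde x$. The form $\dbar F^0$ takes values in $\mathcal N$. The
bound on the derivative of $[u]$ shows that the curvature of $\mathcal N$ is bounded and that
$|\dbar F^0|\lesssim|F^0|$ pointwise. For large $N$ the curvature of $\mathcal N\otimes L$ is
therefore at least $\mu$. H\"ormander's estimate on the complete curve $\widetilde C$ \cite{De} gives
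$F^1$, with values in $\mathcal N$, such that $\dbar F^1=\dbar F^0$ and $\|F^1\|\lesssim\|F^0\|$. The
components of $F^0-F^1$ satisfy \eqref{skoda}.

It follows that
$$|\langle S\sigma,F\rangle|=\Bigl|\sum_j\langle\bar u_jS\sigma,F_j\rangle\Bigr|
=\Bigl|\sum_j\langle S\nabla_j\sigma,F_j\rangle\Bigr|
\lesssim N^{1/2}\|F\|\Bigl(\int_J\|\nabla'\sigma\|^2\Bigr)^{1/2}$$
for all $F\in\mathcal A$ orthogonal to $S\kappa_x$, which is the statement.
\end{proof}

\begin{prop}\label{gap}
Let $T$ be a Hermitian endomorphism of $W$ of Sobolev class $L^2_1$, and let
$t=N^{-1}\int_J\tr T$. Then
$$\int_J|T-t\Id|^2\lesssim N^2\int_J|\nabla'T|^2 .$$
\end{prop}

\begin{proof}
We may assume that $T$ is smooth. The given $t$ minimizes the left-hand side, so it is enough to
prove the inequality for some $t$. A change of base point twists $W$ by a flat unitary line bundle
and does not affect its endomorphisms. For each $x$ we can thus apply Lemma \ref{division} to
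$T\kappa_x$. The minimum is attained at the real number
$$f(x)=\int_J\langle T\kappa_x,\kappa_x\rangle\Big/\int_J\|\kappa_x\|^2,$$
and $\nabla'(T\kappa_x)=(\nabla'T)\kappa_x$. Integrating over $x$ and using \eqref{resolve}, we get
$$I:=\int_J\int_C\|(T-f(x))\kappa_x\|^2\mu\lesssim N\int_J|\nabla'T|^2 .$$

Since $T$ is Hermitian,
$$(f(x)-f(y))\langle\kappa_x,\kappa_y\rangle
=\langle\kappa_x,(T-f(y))\kappa_y\rangle-\langle(T-f(x))\kappa_x,\kappa_y\rangle .$$
By \eqref{resolve}, the integral of the squared modulus of the right-hand side over
$J\times C\times C$ is at most $4I$. With $r=\delta N^{-1/2}$, it follows from \eqref{bergman} that
$$V:=\iint_{\dist(x,y)\leq r}|f(x)-f(y)|^2\mu(x)\mu(y)\lesssim N^{-2}I .$$

Let $f_r$ be the mollification of $f$ by a kernel of mass one supported in $\dist(x,y)\leq r$, of
size $O(r^{-2})$ and with derivative $O(r^{-3})$. The Cauchy-Schwarz inequality gives
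$\|f-f_r\|^2\lesssim r^{-2}V$ and $\|df_r\|^2\lesssim r^{-4}V$. By the Poincar\'e inequality on $C$
there is then a constant $t$ with $\|f-t\|^2\lesssim r^{-4}V\lesssim I$. Using \eqref{resolve} and
\eqref{bergman} once more, we conclude that
$$\int_J|T-t\Id|^2=\int_J\int_C\|(T-t)\kappa_x\|^2\mu\lesssim I+N\|f-t\|^2\lesssim NI .$$
Together with the bound for $I$ this proves the Proposition.
\end{proof}

\subsection{Comparison with the Hermitian-Einstein metric}

\begin{thm}\label{asymp}
Let $C$ be a compact Riemann surface of genus $g\geq2$, and give $J$ any flat K\"ahler metric. For
every $l\geq0$ there are constants $c_l$ and $d_l$ with the following property. Let $L$ have degree
$d\geq d_l$, let $h_0$ be a metric on $L$ with curvature form $N\mu+\frac12\Ric(\mu)$, and define
$h_l$ by \eqref{hl} and Proposition \ref{approx}. Then the Picard bundle of $K\otimes L$ is stable,
and its Hermitian-Einstein metric $H$, multiplied by a suitable constant, satisfies
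$$\exp(-c_lN^{-l-1})\,H_{h_l}\leq H\leq\exp(c_lN^{-l-1})\,H_{h_l}$$
at every point of $J$.
\end{thm}

\begin{proof}
Put $l'=4l+7$. We have $h_{l'}/h_l=1+O(N^{-l-1})$, so it suffices to compare $H$ with
$H'=H_{h_{l'}}$. The metric $h_{l'}$ satisfies \eqref{pinch} for large $N$. By Proposition
\ref{approx}, the operator norm of $R_{H'}-\lambda\Id$ is everywhere at most some
$\epsilon\lesssim N^{-4l-10}$. All norms and connections below are those of $H'$.

We first check stability, which for the theta polarization is the theorem of \cite{K1,EL}. Let
$\mathcal F\subset W$ be a saturated subsheaf of rank $0<k<N$. The orthogonal projection $\pi$ onto
it is of class $L^2_1$, and $\deg\mathcal F=\int_J(\tr(\pi R_{H'})-|\nabla'\pi|^2)$
\cite[Lemma 3.2]{Si}, the degree being normalized so that $\deg W=N\lambda$. Since
$|\pi-(k/N)\Id|^2=k(N-k)/N\geq\frac12$, Proposition \ref{gap} gives
$\int_J|\nabla'\pi|^2\gtrsim N^{-2}$. Hence
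$$\deg\mathcal F-k\lambda\leq N\epsilon-\int_J|\nabla'\pi|^2<0$$
for large $N$. So $W$ is stable, and it has a Hermitian-Einstein metric $H$ by \cite{UY}.

Write $H=H'(T\cdot,\cdot)$ with $T$ positive. Then
$\sum_j\nabla_{\bar j}(T^{-1}\nabla_jT)=R_{H'}-\lambda\Id$. With
$\Box=\sum_j\partial^2/\partial a_j\partial\bar a_j$, this gives the usual identities (cf.\
\cite{Si})
\begin{align}
\Box\log\det T&=\tr(R_{H'}-\lambda\Id),\label{logdet}\\
\Box\tr T&=\tr\bigl(T(R_{H'}-\lambda\Id)\bigr)+|T^{-1/2}\nabla'T|^2 .\label{trace}
\end{align}
By Green's formula, a function with $\Box f\geq-\eta$, where $\eta\geq0$ is constant, satisfies
$\sup f\leq\int_Jf+O(\eta)$. Scale $H$ so that $\int_J\log\det T=0$. Then \eqref{logdet} gives
$$|\log\det T|\lesssim N\epsilon .$$
Let $m=\sup\tr T$ and $t=N^{-1}\int_J\tr T$. By \eqref{trace} we have $\Box\tr T\geq-\epsilon m$, and
hence
$$m\leq Nt\,(1+O(\epsilon)).$$
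Integrating \eqref{trace} we get $\int_J|\nabla'T|^2\leq m\int_J|T^{-1/2}\nabla'T|^2\leq\epsilon m^2$.

By Proposition \ref{gap} there is therefore a point of $J$ at which
$|t^{-1}T-\Id|\lesssim N^2\epsilon^{1/2}$. Taking determinants at that point, we find
$|\log t|\lesssim N^2\epsilon^{1/2}$. Consequently the eigenvalues $\alpha_k$ of $T$ satisfy, at
every point of $J$,
$$\sum_k(\alpha_k-1-\log\alpha_k)\leq m-N-\log\det T\lesssim N^3\epsilon^{1/2}\lesssim N^{-2l-2}.$$
Each term of the sum is non-negative, so $|\log\alpha_k|\lesssim N^{-l-1}$ for all $k$, as required.
\end{proof}

Theorems \ref{never} and \ref{asymp} show that in genus at least two the Hermitian-Einstein metric is
an $L^2$ metric to every order in $1/N$, although it is never exactly one. They do not provide a
closed formula for it in a fixed degree. We do not know whether it becomes an $L^2$ metric when the
curvature of $h$ is allowed to depend on the point of $J$, nor whether Theorem \ref{never} extends to
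the Picard bundles of stable bundles of higher rank.

\begin{thebibliography}{KMMW}\small

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of
algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[ASZ]{ASZ} J. E. Avron, R. Seiler and P. G. Zograf, Adiabatic quantum transport:
quantization and fluctuations, \emph{Phys. Rev. Lett.} {\bf73} (1994), 3255--3257.

\bibitem[BBN]{BBN} V. Balaji, L. Brambila-Paz and P. E. Newstead, Stability of the Poincar\'e bundle,
\emph{Math. Nachr.} {\bf188} (1997), 5--15.

\bibitem[Be]{Be} B. Berndtsson, Strict and non strict positivity of direct image bundles,
\emph{Math. Z.} {\bf269} (2011), 1201--1218.

\bibitem[Bu]{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case,
\emph{J. Inverse Ill-Posed Probl.} {\bf16} (2008), 19--33.

\bibitem[CCT]{CCT} C.-H. Chang, J.-H. Cheng and I-H. Tsai, Theta functions and adiabatic curvature on
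an Abelian variety, arXiv:2210.12986.

\bibitem[De]{De} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel
holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci.
\'Ecole Norm. Sup.} {\bf15} (1982), 457--511.

\bibitem[Do]{Do} S. K. Donaldson, Scalar curvature and projective embeddings, I, \emph{J.
Differential Geom.} {\bf59} (2001), 479--522.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford
University Press, 1990.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, Stability and restrictions of Picard bundles, with an
application to the normal bundles of elliptic curves, in \emph{Complex projective geometry}, London
Math. Soc. Lecture Note Ser. {\bf179} (1992), 149--156.

\bibitem[Fi]{Fi} S. Finski, About Wess-Zumino-Witten equation and Harder-Narasimhan potentials,
arXiv:2407.06034.

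\bibitem[GHPT]{GHPT} O. Garc\'ia-Prada, D. Hern\'andez Ruip\'erez, F. Pioli and C. Tejero Prieto,
Fourier-Mukai and Nahm transforms for holomorphic triples on elliptic curves, \emph{J. Geom. Phys.}
{\bf55} (2005), 353--384.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I},
Springer, 1983.

\bibitem[K1]{K1} G. R. Kempf, Rank $g$ Picard bundles are stable, \emph{Amer. J. Math.} {\bf112}
(1990), 397--401.

\bibitem[K2]{K2} G. R. Kempf, A problem of Narasimhan, in \emph{Curves, Jacobians, and abelian
varieties (Amherst, 1990)}, Contemp. Math. {\bf136} (1992), 283--286.

\bibitem[KMMW]{KMMW} S. Klevtsov, X. Ma, G. Marinescu and P. Wiegmann, Quantum Hall effect and
Quillen metric, \emph{Comm. Math. Phys.} {\bf349} (2017), 819--855.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, Superconnection and family Bergman kernels, \emph{Math. Ann.}
{\bf386} (2023), 2207--2253.

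\bibitem[Si]{Si} C. T. Simpson, Constructing variations of Hodge structure using Yang-Mills theory and
applications to uniformization, \emph{J. Amer. Math. Soc.} {\bf1} (1988), 867--918.

\bibitem[Sk]{Sk} H. Skoda, Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une
alg\`ebre de fonctions holomorphes avec poids, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf5} (1972),
545--579.

\bibitem[Te]{Te} C. Tejero Prieto, Fourier-Mukai transform and adiabatic curvature of spectral bundles
for Landau Hamiltonians on Riemann surfaces, \emph{Comm. Math. Phys.} {\bf265} (2006), 373--396.

\bibitem[Ti]{Ti} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, \emph{J.
Differential Geom.} {\bf32} (1990), 99--130.

\bibitem[TW]{TW} W.-K. To and L. Weng, Curvature of the $L^2$-metric on the direct image of a family
of Hermitian-Einstein vector bundles, \emph{Amer. J. Math.} {\bf120} (1998), 649--661.

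\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in
stable vector bundles, \emph{Comm. Pure Appl. Math.} {\bf39} (1986), S257--S293.

\bibitem[Wa]{Wa} R. S. Ward, The Painlev\'e property for the self-dual gauge-field equations,
\emph{Phys. Lett. A} {\bf102} (1984), 279--282.

\end{thebibliography}
\end{document}
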